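\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title{Sharp slope bounds for higher dimensional analogues of trigonal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to every dimension the sharp bound $(5g-6)/g$ of Barja and Stoppino for the slope of trigonal fibrations. For a large class of linear systems on rational homogeneous varieties, we show that a general pencil has the least slope among all fibrations whose general fibre is a smooth member of the system. Nothing is assumed on the singular fibres. The proof rests on a refinement of the Cornalba--Harris inequality. We also give sharp bounds for fibrations with semistable Hodge bundle and for fibrations in Castelnuovo varieties.
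\end{abstract}

{\small {\it MSC 2020:} Primary 14D06, Secondary 14J40, 14L24, 14M17}

\section{Introduction and preliminaries}

Let $f\colon X\to B$ be a fibration of a complex projective variety of dimension $n\geq2$ over a smooth curve, with general fibre $F$. We always take $f$ {\it relatively minimal}: $X$ has canonical singularities and $K_f=K_X-f^*K_B$ is $f$-nef. The bundle $f_*\omega_f$ has rank $p=p_g(F)$ and is nef \cite{Fuj}. We assume that its degree is positive, and study the {\it slope}
$$s(f)=\frac{K_f^n}{\deg f_*\omega_f}.$$
The results closest to ours are the following.

\medskip
\noindent{\it (Barja--Stoppino, \cite[Theorem 3.3]{BS}) If $F$ is a trigonal curve of even genus $g\geq6$ and Maroni invariant $0$, or a plane quintic, then
\begin{equation}\label{trig}
s(f)\geq\frac{5g-6}{g},
\end{equation}
and this is sharp.}

\medskip
\noindent{\it (Konno, \cite[Corollary 4.4]{Kcl}) Inequality (\ref{trig}) holds if $F$ is a non-hyperelliptic curve and $f_*\omega_f$ is semistable.}

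\medskip
\noindent{\it (Deopurkar--Patel, \cite{DP}) For families of stable curves through a general trigonal curve of odd genus, the sharp bound is $15(g-1)/(3g+1)$.}

\medskip
The first statement proved a conjecture of Harris and Stankova-Frenkel \cite{SF}. See \cite{FJ} for another approach to it, and \cite{En} for plane curves of any degree.

For $n\geq3$ there are bounds valid for very wide classes of fibres (\cite{HZ}, \cite{CTV}). The stronger inequality
\begin{equation}\label{CH}
s(f)\geq \frac{nK_F^{n-1}}{p}
\end{equation}
follows from the method of Cornalba and Harris \cite{CH} when $K_F$ is very ample and either the canonical embedding is Hilbert semistable \cite[Corollary 2.3]{BS} or $f_*\omega_f$ is semistable \cite{BS2}. For $n=2$, however, (\ref{CH}) is only the bound $4-4/g$. Our aim is to find the counterpart of (\ref{trig}) in every dimension.

Let $Y$ be a rational homogeneous variety of dimension $n$, embedded by the complete linear system of an ample divisor $A$, and set $e=A^n$. A general linear space of codimension $n$ meets $Y$ in $e$ points. Call $h(j)$ the number of conditions that they impose on forms of degree $j$. The smooth members of $|A-K_Y|$ are canonically embedded by $A$. Our main result is proved in Section 3.

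\begin{theorem}\label{main}
Suppose that $H^0(K_Y+\lfloor n/2\rfloor A)=0$ or, more generally, that $H^0(K_Y+A)=0$ and
\begin{equation}\label{crit}
2j(e-1)\leq(n+1)\bigl(h(j)-1\bigr)\quad\text{for some } j\geq1 .
\end{equation}
If the general fibre of $f$ is isomorphic to a smooth member of $|A-K_Y|$, then
$$s(f)\geq\frac{nK_F^{n-1}+A^n}{p},$$
and this bound is sharp.
\end{theorem}

No stability of $F$ or of $f_*\omega_f$ is assumed. Here are some special cases.
\begin{itemize}
\item[i)] If $F$ has bidegree $(a+2,n+1)$ in $\pr^1\times\pr^{n-1}$, with $a\geq1$, then $p=n(a+1)$ and the bound is
\begin{equation}\label{univ}
s(f)\geq n^2+1-\frac{n(n^2-1)}{p}.
\end{equation}
For $n=2$ these are the trigonal curves of Maroni invariant $0$, and we recover (\ref{trig}).
\item[ii)] For hypersurfaces of degree $n+2$ in $\pr^n$ the sharp bound is $n+1$. For smooth fibres this improves the bound $n(n+2)/(n+1)$ of \cite[Theorem 1.2]{BS}. The degree $n+3$, which includes plane quintics, is also covered, and so are the degrees up to $n+1+\sqrt{n/\log n}$ (Corollary \ref{hyp}).
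\item[iii)] For triple planes of bidegree $(a+3,3)$ in $\pr^2\times\pr^1$, with $a\geq1$, the sharp bound is $18a/(a+2)$.
\item[iv)] The first hypothesis also holds for quadrics and Grassmannians of lines with $A=\cO(1)$. It holds for $Y'\times\pr^r$ with $A=A'\boxtimes\cO(1)$, for any homogeneous $(Y',A')$ of dimension at most $r+1$.
\end{itemize}

We follow \cite{Ktr}, \cite{Ba} and \cite{BS} in passing to the relative quadric hull $\phi\colon W\to B$, and \cite{BS} in applying Kempf's theorem to its fibres. Besides the top self-intersection of the tautological divisor $L$, one has to control $K_\phi L^n$. The new tool, given in Section 2, is an upper bound for this number which comes from the uniform position of linear sections. Applied to $X$ itself, it extends Konno's theorem.

\begin{theorem}\label{semistable}
If the canonical map of $F$ is birational and $f_*\omega_f$ is semistable, then (\ref{univ}) holds. This is sharp if $p=n+1$, if $p=n+2$, and if $p\geq 2n$ is a multiple of $n$.
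\end{theorem}

Section 4 deals with divisors on rational normal scrolls of any type, which play the role of trigonal curves of any Maroni invariant. Theorem \ref{scroll} contains the following statement.

\begin{theorem}\label{general}
Let $p\geq n^2$ and let $(Y,A)$ be the most balanced rational normal scroll of dimension $n$ in $\pr^{p-1}$. If $F$ is a general member of $|A-K_Y|$, then
$$s(f)\geq n+1+\frac{(n^2-1)(p-n-1)}{p+\lceil p/n\rceil},$$
and this bound is sharp.
\end{theorem}

For $n=2$ this number is $(5g-6)/g$ or $15(g-1)/(3g+1)$, according to the parity of $g$. The cases that we do not settle are described in Remarks \ref{open1} and \ref{open2}.

Projective bundles parametrize quotients. On any variety over $B$, the class of a fibre is denoted by $\Phi$, and a divisor is {\it vertical} if it is supported on fibres.

\section{A refinement of the Cornalba--Harris method}

Let $\phi\colon W\to B$ be a fibration, with $W$ smooth and projective of dimension $N+1\geq2$. Let $V$ be a vector bundle of rank $p$ on $B$, with a surjection $\phi^*V\to\cO_W(L)$. Assume that the general fibre $W_b$ is mapped birationally onto a variety $Y_b\subset\pr(V_b)$ of degree $e\geq2$. Define $h(j)$ as above, by a general zero-dimensional linear section of $Y_b$, and set
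$$\mu=\frac{\deg V}{p},\qquad M=L-\mu\Phi .$$

\begin{theorem}\label{key}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $V$ is semistable;
\item[(b)] for general $b$, we have $W_b\cong Y_b$, and $Y_b$ is preserved by a connected semisimple subgroup $G\subseteq SL(V_b)$ acting irreducibly on $V_b$.
\end{itemize}
Then, for every $j\geq1$,
\begin{equation}\label{keyineq}
\bigl(h(j)-1\bigr)\,(K_\phi+NM)M^N\ \leq\ 2j(e-1)\,M^{N+1}.
\end{equation}
In particular $M^{N+1}\geq0$.
\end{theorem}

\begin{proof}
The last assertion follows by letting $j\to\infty$, since $h(j)\le e$. Fix $j$ and write $h=h(j)\geq2$,
$$\alpha=2j\binom{e-1}{h-1},\qquad\gamma=\binom{e-2}{h-2},\qquad
\varepsilon=\alpha M^{N+1}-\gamma(K_\phi+NM)M^N .$$
Since $\alpha/\gamma=2j(e-1)/(h-1)$, we must prove that $\varepsilon\geq0$.

\smallskip
{\it Step 1: the universal linear section.}
Let $q\colon Q\to B$ be the fibre product of $N$ copies of $\pr(V^\vee)$, with tautological classes $H_1,\dots,H_N$. It parametrizes $N$-tuples of hyperplanes in the fibres of $\pr(V)$. The incidence variety $I\subset W\times_BQ$ is a tower of projective bundles over $W$, hence smooth, and is cut out by $N$ divisors of classes $L+H_i$. The projection $\pi\colon I\to Q$ has degree $e$, and is finite and flat over the complement of a subset of codimension at least $2$. By adjunction its ramification divisor is
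$$R\sim K_\phi+NL+\textstyle\sum H_i .$$

\smallskip
{\it Step 2: a product of minors.}
On the normalization of $Q$ in the Galois closure of $\pi$, the $e$ points of a fibre become sections $x_1,\dots,x_e$, defined in codimension one. For a subset $S\subseteq\{1,\dots,e\}$ with $h$ elements, evaluation gives a map
$$\delta_S\colon \wedge^h\sym^jV\longrightarrow\bigotimes_{i\in S}x_i^*\cO(jL).$$
By the uniform position theorem \cite[III.1]{ACGH}, none of these maps is zero. The product $\prod_S\delta_S^2$ is Galois invariant. It descends to a non-zero map
$$u\colon q^*\sym^{2\binom eh}\bigl(\wedge^h\sym^jV\bigr)\longrightarrow\cO_Q(\alpha\,\pi_*L).$$

We claim that $u$ vanishes along $\gamma\,\pi_*R$. Near a general point of a prime divisor $\{t=0\}$ of $Q$, the cover $\pi$ is a disjoint union of covers $t=v^k$. Each of them contributes $k-1$ to the multiplicity of $\pi_*R$. The determinant $\delta_S$ is alternating in the points. Hence it is divisible by the product of the differences $v(x_i)-v(x_{i'})$, taken over the pairs $\{i,i'\}\subseteq S$ lying on the same local cover. Such a difference has order $1/k$ in $t$, and each pair belongs to $\gamma$ subsets $S$. So each local cover contributes at least
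$$2\cdot\frac1k\cdot\binom k2\gamma=(k-1)\gamma$$
to the order of $u$. This proves the claim. Thus $u$ takes values in $\cO_Q(\Delta)$, where $\Delta=\pi_*(\alpha L-\gamma R)$.

\smallskip
{\it Step 3: the class of $\Delta$.}
Put $H_i'=H_i+\mu\Phi$, so that $L+H_i=M+H'_i$. For a divisor class $D$ on $W$, pushing forward $D\cdot\prod(M+H_i')$ gives
$$\pi_*D\equiv(DM^N)\,\Phi+(DM^{N-1}\Phi)\textstyle\sum H'_i .$$
As $L=M+\mu\Phi$ and $R\equiv K_\phi+NM+\sum H'_i$, we get
$$\Delta\equiv m\textstyle\sum H_i'+(\alpha e\mu+\varepsilon)\Phi$$
for some integer $m$, and $m\geq0$ because $u\neq0$. Therefore $\cO_Q(\Delta)\cong\cO_Q(m\sum H_i)\otimes q^*\cD$, where $\cD$ is a line bundle on $B$ with
$$\deg\cD=\nu\mu+\varepsilon,\qquad\nu=Nm+\alpha e .$$
Pushing forward to $B$, we can view $u$ as a non-zero map
$$T(V):=\sym^{2\binom eh}\bigl(\wedge^h\sym^jV\bigr)\otimes(\sym^mV)^{\otimes N}\longrightarrow\cD .$$
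Since $2jh\binom eh=\alpha e$, the functor $T$ is homogeneous of degree $\nu$.

\smallskip
{\it Step 4: conclusion.}
In case (a), $T(V)$ is semistable of slope $\nu\mu$. So $\deg\cD\geq\nu\mu$, that is, $\varepsilon\geq0$.

In case (b), the vector $u_b\in T(V_b)^\vee$ is non-zero for general $b$, and is determined up to a scalar by $Y_b\subset\pr(V_b)$. As $G$ has no non-trivial characters, it fixes $u_b$. Being irreducible, $G$ lies in no proper parabolic subgroup of $SL(V_b)$. By Kempf's theorem \cite[Corollary 5.1]{Ke}, a vector whose stabilizer lies in no proper parabolic subgroup has closed orbit. Hence some homogeneous $SL(V_b)$-invariant polynomial, of degree $l>0$, does not vanish at $u_b$. Evaluating it on $u$, we obtain a non-zero section of $\cD^{l}\otimes(\det V)^{-l\nu/p}$. Again $\deg\cD\geq\nu\mu$.
\end{proof}

\begin{remark}
The inequality $M^{N+1}\geq0$ is the one of Cornalba and Harris, and the use of an invariant polynomial in Step 4 is their idea. The two intersection numbers in (\ref{keyineq}) can be thought of as the heights of the Hurwitz form \cite{St} and of the Chow form of $Y_b$. The weights of these two forms are compared in the work of Paul on the Mabuchi energy \cite{Pa}, where the relevant inequality goes in the opposite direction.
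\end{remark}

\begin{proof}[Proof of Theorem \ref{semistable}]
Let $V=f_*\omega_f$. Choose a resolution $\sigma\colon W\to X$ on which the relative canonical map becomes a morphism, and let $L$ be the pull-back of the tautological divisor. Both $\sigma^*K_f-L$ and $K_\phi-L$ are effective. As $V$ is semistable, $M$ is nef \cite{Mi}, and so is $L$. Also $K_f$ is nef, because it is $f$-semiample by the base point free theorem and the direct images of its multiples are nef \cite{Vi}. Hence
$$K_f^n\geq L^n=M^n+nd\mu,\qquad (K_\phi+(n-1)M)M^{n-1}\geq nM^n+d\mu,$$
where $d$ is the degree of the canonical image of $F$.

This image has codimension $r=p-n\geq1$. By Harris' extension of Castelnuovo's bound \cite{Ha}, we have $d=nr+2+x$ with $x\geq0$. Apply Theorem \ref{key} with $N=n-1$, $j=1$ and $h(1)=r+1$. We get $r(nM^n+d\mu)\leq2(d-1)M^n$, so that
$$M^n\geq\frac{rd}{d+x}\,\mu\geq(r-x)\mu .$$
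Thus $K_f^n\geq(nd+r-x)\mu\geq\bigl((n^2+1)r+2n\bigr)\mu$, which is (\ref{univ}). For the sharpness, take in Example \ref{pencil} the varieties $\pr^n$, a smooth quadric, and $\pr^1\times\pr^{n-1}$, embedded with minimal degree.
\end{proof}

\section{The slope of fibrations in divisors of homogeneous varieties}

We first construct the relative quadric hull, in a form that will also serve in Section 4. Let $(Y,A)$ be either a rational homogeneous $n$-fold with $H^0(K_Y+A)=0$, or a smooth rational normal scroll of dimension $n$, for which this vanishing is automatic. Suppose that the general fibre $F$ of $f$ is a smooth member of $|A-K_Y|$, and set $V=f_*\omega_f$.

Since $Y$ is rational, $H^0(Y,A)\cong H^0(F,K_F)$. The variety $Y$ is cut out by quadrics (see \cite{Li} for the homogeneous case), and $H^0(2A-F)=H^0(K_Y+A)=0$. So $Y$ is the intersection of the quadrics containing the canonical image of $F$. Over a small open set $U\subseteq B$, the kernel of $\sym^2V\to f_*\omega_f^{2}$ therefore defines a smooth family $W_U\subseteq\pr(V)$ with fibres isomorphic to $Y$, containing $X_U=f^{-1}(U)$.

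Let $\phi\colon W\to B$ be any smooth projective compactification of $W_U$ that maps to $\pr(V)$. Call $L$ the pull-back of the tautological divisor, and $X'$ the closure of $X_U$ in $W$. The next result is modelled on Konno's lemmas for trigonal fibrations \cite[Section 1]{Ktr}.

\begin{proposition}\label{hull}
\quad

i) $K_\phi+X'\sim L+Z$, where $Z$ is an effective vertical divisor.

ii) $K_f^n\geq L^nX'$.
\end{proposition}

\begin{proof}
The first statement is preserved by birational push-forward. So we may blow up $W$ outside $W_U$ and assume that $X'$ is smooth. The sheaves $\phi_*\omega_\phi$ and $R^1\phi_*\omega_\phi$ are torsion free \cite{Ko} and have rank zero, hence vanish. As $X$ has canonical singularities, the adjunction sequence gives
$$\phi_*\cO_W(K_\phi+X')\cong\phi_*\omega_{X'/B}\cong V .$$

On a general fibre $Y$, the maps from $\phi^*V$ to $\cO(K_\phi+X')$ and to $\cO(L)$ define two embeddings by the complete system $|A|$. They differ by a projectivity which fixes the irreducible non-degenerate variety $F$ pointwise, so they coincide. Hence the first map factors through the second, which is surjective. The induced map $\cO(L)\to\cO(K_\phi+X')$ is an isomorphism on the general fibre. This proves i).

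On a common resolution of $X$ and $X'$ we have $K_f\equiv L+Z'$, with $Z'$ an effective vertical $\Q$-divisor. Both $K_f$ and $L$ are nef on the fibres, so
$$K_f^n-L^nX'=Z'\cdot\sum_{i=0}^{n-1}K_f^iL^{n-1-i}\geq0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that the vanishing of $H^0(K_Y+\lfloor n/2\rfloor A)$ implies the other hypothesis. It clearly gives $H^0(K_Y+A)=0$. Put $j=\lceil n/2\rceil$. Then $H^i(Y,(j-i)A)=0$ for $0<i<n$ by Kodaira vanishing, since $Y$ is Fano, and for $i=n$ by Serre duality. The Koszul complex of a general zero-dimensional linear section $\Gamma$ shows that $H^0(jA)\to H^0(\cO_\Gamma(jA))$ is onto. The map $\sym^jH^0(A)\to H^0(jA)$ is also onto, because its target is an irreducible representation by the Borel--Weil theorem. So $h(j)=e$, and (\ref{crit}) holds.

Now we claim that
\begin{equation}\label{claim}
K_\phi M^n\leq M^{n+1}.
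\end{equation}
If $e=1$ we can take $W=\pr(V)$. Then $K_\phi\equiv-(n+1)M$ and $M^{n+1}=0$, so both sides vanish. If $e\geq2$, condition (b) of Theorem \ref{key} holds by Borel--Weil. That theorem and (\ref{crit}) give $(K_\phi+nM)M^n\leq(n+1)M^{n+1}$, which is (\ref{claim}).

Since $ZL^n\geq0$, Proposition \ref{hull} and (\ref{claim}) give
\begin{align*}
K_f^n&\geq L^{n+1}-K_\phi L^n\\
&=M^{n+1}-K_\phi M^n+\bigl((n+1)A^n-nK_YA^{n-1}\bigr)\mu\\
&\geq\bigl(nK_F^{n-1}+A^n\bigr)\mu ,
\end{align*}
where we used $K_F^{n-1}=A^{n-1}(A-K_Y)$. The next example shows the sharpness.
\end{proof}

\begin{example}\label{pencil}
Let $X\subset Y\times\pr^1$ be the total space of a general pencil in the very ample system $|A-K_Y|$. It is smooth, of class $A-K_Y+\Phi$, and $K_f$ is the restriction of $A+\Phi$. Hence
$$f_*\omega_f\cong\cO_{\pr^1}(1)^{\oplus p},\qquad K_f^n=(A+\Phi)^n(A-K_Y+\Phi)=nK_F^{n-1}+A^n .$$
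\end{example}

\begin{corollary}\label{hyp}
Suppose that $F$ is a smooth hypersurface of degree $d=n+1+k$ in $\pr^n$, with $1\leq k\leq\max\{2,\sqrt{n/\log n}\}$. Then
$$s(f)\geq k^{n-1}(nd+k)\Big/\binom{n+k}{n},$$
and this bound is sharp.
\end{corollary}

\begin{proof}
Take $Y=\pr^n$ and $A=\cO(k)$. For $k\leq2$ the first hypothesis of Theorem \ref{main} holds. Let $k\geq3$. Then $n\geq27$ and $(k-2)/n\leq1/(8\log n)\leq1/24$. In particular $H^0(K_Y+A)=0$.

Put $j=\lfloor n/2\rfloor$. The linear section is a complete intersection of $n$ forms of degree $k$. So $1-h(j)/e$ is the probability that a sum of $n$ independent uniform variables on $\{0,\dots,k-1\}$ exceeds $jk$. In that event the sum exceeds its mean by at least $(n-k+2)/2$. Each centred variable has moment generating function
$$\frac{\sinh(kx/2)}{k\sinh(x/2)}\leq\exp\Bigl(\frac{k^2x^2}{24}\Bigr).$$
Chernoff's inequality then gives
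$$1-\frac{h(j)}e\leq\exp\Bigl(-\frac{3(n-k+2)^2}{2nk^2}\Bigr)\leq n^{-4/3}\leq\frac1{3n}.$$
Hence $\frac{h(j)-1}{e-1}\geq1-\frac2{3n}\geq\frac{2j}{n+1}$, which is (\ref{crit}).
\end{proof}

\begin{remark}\label{open1}
It is natural to ask whether pencils minimize the slope for every homogeneous pair $(Y,A)$, and in particular for hypersurfaces of every degree. This is true for plane curves \cite{En}. We have not been able to decide the question in general. For $Y=\pr^n$ with $n$ fixed, condition (\ref{crit}) fails when $k$ is large.
\end{remark}

\section{The slope of Castelnuovo fibrations}

Let $E=\bigoplus_{i=1}^n\cO_{\pr^1}(a_i)$ with $1\leq a_1\leq\dots\leq a_n$. Let $Y=\pr(E)$, with tautological divisor $A$ and degree $e=\sum a_i$. A smooth $F\in|A-K_Y|$ has
$$p=e+n,\qquad K_F^{n-1}=ne+2,$$
the least degree allowed by \cite{Ha} for a birational canonical map. We call $F$ a {\it Castelnuovo variety of type} $(a_1,\dots,a_n)$, and we call $c=na_n-e$ its {\it Maroni invariant}. For $n=2$ these are the trigonal curves, with their usual invariant.

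For an integer $t$ with $a_1\leq t<a_n$, the quotient $E_t=\bigoplus_{a_i\leq t}\cO(a_i)$ defines a subscroll $Y_t\subset Y$. Its rank $r_t$ satisfies $\sum_t r_t=c$. We say that $F$ is {\it transversal} if each $F\cap Y_t$ is empty or a smooth divisor of $Y_t$, and is not a single point.

\begin{theorem}\label{scroll}
Suppose that the general fibre $F$ of $f$ is a Castelnuovo variety of type $(a_1,\dots,a_n)$.
\begin{itemize}
\item[i)] We always have $\displaystyle s(f)\geq n+1+\frac{(n-1)(e-1)}{a_n+1}$.
\item[ii)] If $F$ is transversal and
\begin{equation}\label{range}
c\,(ne+2)\leq(n+1)a_np,
\end{equation}
then
$$s(f)\geq n+1+\frac{(n^2-1)(e-1)}{p+a_n+1},$$
and this bound is sharp.
\end{itemize}
\end{theorem}

Condition (\ref{range}) holds whenever $c\leq a_n$. For the most balanced type with $p\geq n^2$ we have $c\leq n-1\leq a_1$ and $(n+1)a_1-e+2\geq2$. The last inequality shows that $|A-K_Y|$ is base point free, and has degree at least $2$ on $Y_t$ if this is a curve. So the general member is transversal. Since $a_n+1=\lceil p/n\rceil$, Theorem \ref{general} follows.

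For $c>0$ the scroll is not homogeneous. In place of Theorem \ref{key} we use Bogomolov's inequality on a ruled surface, as is done for trigonal curves in \cite{SF}. The singular fibres are controlled by the following lemma.

\begin{lemma}\label{ruled}
Let $\psi\colon P\to B$ be a smooth projective surface with general fibre $\pr^1$. Let $\Theta$ be a $\psi$-nef $\Q$-divisor with $\Theta\Phi=1$ and $\Theta^2=0$.
\begin{itemize}
\item[i)] $D^2\leq2(D\Phi)(D\Theta)$ for every $\Q$-divisor $D$.
\item[ii)] $\Theta K_\psi\geq0$.
\item[iii)] Let $D$ be an effective $\Q$-divisor with $D\Phi=m$, whose horizontal components have coefficients at most $\min\{1,m/2\}$. Then $\Theta(K_\psi+D)\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The class $D-(D\Phi)\Theta$ is orthogonal to $\Phi$. Its square is non-positive by the Hodge index theorem.

ii) Contract $P$ to a $\pr^1$-bundle, with relative canonical class $K_0$. Write $\Theta=\Theta_0-\sum m_iG_i$ and $K_\psi=K_0+\sum G_i$, where the $G_i$ are the total transforms of the exceptional curves. Both $G_i$ and $\Phi-G_i$ are classes of effective vertical divisors, so $0\leq m_i\leq1$. On the $\pr^1$-bundle we have $\Theta_0(\Theta_0+K_0)=0$. Hence
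$$\Theta K_\psi=\Theta(\Theta+K_\psi)=\textstyle\sum m_i(1-m_i)\geq0 .$$

iii) Make a finite base change that splits the horizontal components of $D$ into sections, and resolve the singularities. The new relative canonical divisor is the pull-back of the old one, minus an effective vertical divisor, plus exceptional curves orthogonal to $\Theta$. Since $\Theta$ is $\psi$-nef, it is enough to treat the case $D=\sum w_i\sigma_i$, where the $\sigma_i$ are distinct sections.

Suppose first that $D=\sigma_1+\sigma_2$. We have $R\psi_*\cO(-\sigma_2)=0$, so $R\psi_*\cO(K_\psi+\sigma_2)=0$ by duality. Restricting to $\sigma_1$, we see that $\psi_*\cO(K_\psi+\sigma_1+\sigma_2)$ is a line bundle of degree $\sigma_1\sigma_2\geq0$. Thus $K_\psi+\sigma_1+\sigma_2$ is numerically equivalent to an effective vertical divisor, and the assertion holds.

Next let $D$ be a sum of at least three distinct sections. By the previous case, for each $i$ the class $K_\psi+D$ has an effective representative whose horizontal components are among the $\sigma_l$ with $l\neq i$. So the negative part of its Zariski decomposition is vertical. The positive part is nef and has positive degree on $\Phi$, so it meets $\Theta$ non-negatively by i).

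If $m\geq2$, then $D$ is a convex combination of reduced divisors with at least two components, because the polytope $\{0\leq w_i\leq1,\ \sum w_i\geq2\}$ has integral vertices. If $0<m<2$, then $D$ is a convex combination of $0$ and $\frac2mD$, both of which have been treated. The case $m=0$ is ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{scroll}]
For $c=0$ both bounds are (\ref{univ}), so we assume $c>0$. Then $e\geq3$, and the ruling of $Y$ is given by $|K_Y+nA|$. Hence the generic fibre of the quadric hull is a scroll over a curve of genus $0$ defined over $\mathbb C(B)$. By Tsen's theorem this curve is $\pr^1$.

Resolving maps to Grassmann and flag bundles, we find a surface $\psi\colon P\to B$ as in the lemma and a rank $n$ quotient bundle $\cE$ of $\psi^*V$, with two properties:
\begin{itemize}
\item $W=\pr(\cE)$ is a compactification of $W_U$, for $U$ small enough;
\item the Harder--Narasimhan quotients $E_t$ on the generic fibre extend to a chain of quotient bundles $\cE_t$ of $\cE$.
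\end{itemize}
The vertical divisor $Z$ of Proposition \ref{hull} is the pull-back of a divisor on $P$, again called $Z$. Set $C=c_1(\cE)$ and write $C\equiv e\Theta+y\Phi$ with $y=C^2/2e$. Then $\Theta$ satisfies the hypotheses of Lemma \ref{ruled}. Put
$$\kappa=\Theta K_\psi\geq0,\qquad z=\Theta Z\geq0,\qquad y_t=\Theta\,c_1(\cE_t),$$
and note that $\Theta C=y$ and $CK_\psi=e\kappa-2y$.

\smallskip
{\it Step 1: a lower bound for $K_f^n$.}
As $\cE$ is a quotient of $\psi^*V$, we have $R^1\psi_*\cE=0$. By Riemann--Roch,
$$\chi:=\deg\psi_*\cE=\ch_2(\cE)-\tfrac12CK_\psi .$$
Moreover $\chi\geq\deg V>0$, because $V\to\psi_*\cE$ is generically an isomorphism. From $K_\phi\sim-nL+C+K_\psi$ we get
\begin{equation}\label{class}
X'\sim(n+1)L+Z-C-K_\psi .
\end{equation}
Since $L^{n+1}=C^2-c_2(\cE)=\chi+\frac12C(C+K_\psi)$, Proposition \ref{hull} gives
\begin{equation}\label{lower}
\begin{split}
K_f^n&\geq(n+1)\chi+\tfrac{n-1}2\,C(C+K_\psi)+CZ\\
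&\geq(n+1)\chi+(n-1)(e-1)y+ez .
\end{split}
\end{equation}

\smallskip
{\it Step 2: an upper bound for $\chi$.}
Let $\cG$ be a graded piece of the filtration of $\cE$ defined by the $\cE_t$. It restricts to $\cO(t)^{\oplus r}$ on the general fibre, for some $t$ and $r$. We have $\ch_2(\cG)\leq c_1(\cG)^2/2r$. Otherwise, by Bogomolov's theorem \cite[Theorem 7.3.3]{HL}, there would be a subsheaf $\cG'$ of rank $r'$ with $c_1(\cG')/r'-c_1(\cG)/r$ in the positive cone, and it would destabilize $\cG$ on the general fibre.

By Lemma \ref{ruled} i), it follows that $\ch_2(\cG)\leq t\,\Theta c_1(\cG)$. Summing over the graded pieces, and using $-\frac12CK_\psi\leq y$, we find
\begin{equation}\label{upper}
\chi\leq(a_n+1)y-\sum_{t=a_1}^{a_n-1}y_t .
\end{equation}
As $V$ is nef, so is $c_1(\cE_t)$, and $y_t\geq0$ by Lemma \ref{ruled} i). Statement i) now follows from (\ref{lower}) and (\ref{upper}).

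\smallskip
{\it Step 3: the use of transversality.}
Fix $t$ and write $r=r_t$. By (\ref{class}), the equation of $X'$ induces a section of $\sym^{n+1}\cE_t\otimes\cO_P(Z-C-K_\psi)$. The discriminant of a form of degree $n+1$ in $r$ variables has degree $rn^{r-1}$. By transversality and generic smoothness, it does not vanish identically on this section. Dividing its zero divisor by $rn^{r-1}$, we get an effective $\Q$-divisor
$$D\equiv\frac{n+1}r\,c_1(\cE_t)+Z-C-K_\psi .$$

We check that $D$ satisfies the hypothesis of Lemma \ref{ruled} iii). We have $m=D\Phi=\frac{n+1}r\deg E_t-e+2$. If $E_t=E_{a_1}$, this is the integer $(n+1)a_1-e+2$, which is therefore non-negative. Otherwise it exceeds that integer by at least $(n+1)/r>1$. So either $m=0$ and $D$ is vertical, or $m\geq1$.

If $r=1$, the horizontal coefficients of $D$ equal $1$ and $m\neq1$, by transversality. Let $r\geq2$, and let $g(\tau,x)=0$ be a local equation of $F\cap Y_t$, where $\tau$ is a coordinate on $\pr^1$. As $F\cap Y_t$ is smooth, the singular locus of one of its fibres over $\pr^1$ does not meet the locus $\{\partial g/\partial\tau=0\}$ in $\pr^{r-1}$. Hence it is finite. For a family with smooth total space and isolated singularities, the order of the discriminant is the sum of the Milnor numbers of the fibre \cite{Te}. This sum is at most $n^{r-1}$ by B\'ezout's theorem. So the horizontal coefficients of $D$ are at most $1/r\leq1/2$, as required.

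The lemma gives $\frac{n+1}{r_t}y_t+z-y\geq0$. Substituting in (\ref{upper}) and using $\sum r_t=c$, we obtain
\begin{equation}\label{upper2}
(n+1)\chi\leq(p+a_n+1)y+cz .
\end{equation}

\smallskip
{\it Step 4: conclusion.}
From $e=na_n-c$ and $p=e+n$ one gets the identity
$$e(p+a_n+1)-(n-1)(e-1)c=(n+1)a_np-c(ne+2).$$
The right hand side is non-negative by (\ref{range}). Multiplying (\ref{upper2}) by $(n-1)(e-1)/(p+a_n+1)$, we thus have
$$\frac{(n^2-1)(e-1)}{p+a_n+1}\,\chi\leq(n-1)(e-1)y+ez .$$
Together with (\ref{lower}), this proves the inequality in ii). The next example shows the sharpness.
\end{proof}

\begin{example}\label{sharp}
This construction extends the one of \cite{DP} for trigonal curves of odd genus. Suppose that $(n+1)a_1-e+2\geq0$. We saw in Step 3 that this holds if a transversal $F$ exists. Let $P=\pr^1\times\pr^1$, fibred by the second projection, and
$$\cE=\cO(a_1,1)\oplus\dots\oplus\cO(a_{n-1},1)\oplus\cO(a_n,2).$$
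On $W=\pr(\cE)$, the direct image of $\cO(L-K_\phi)$ to $P$ is $\sym^{n+1}\cE\otimes\cO(2-e,-n-1)$, a sum of globally generated line bundles. So a general $X\in|L-K_\phi|$ is smooth, and its general fibre is a general member of $|A-K_Y|$. We have $K_f=L_{|X}$, $\kappa=z=0$ and $y=n+1$. Hence
$$\deg f_*\omega_f=p+a_n+1,\qquad K_f^n=(n+1)(p+a_n+1)+(n^2-1)(e-1).$$
\end{example}

\begin{remark}\label{open2}
Condition (\ref{range}) says exactly that the fibrations of Example \ref{sharp} satisfy (\ref{CH}). When it fails, their fibres therefore have Hilbert unstable canonical embedding, and since semistability is an open condition, so do all Castelnuovo varieties of that type. In other words, for transversal fibres (\ref{range}) follows from the stability assumption made in \cite{BS}.

The condition can fail even for the most balanced scroll. For the type $(1,1,1,1,1,2)$ the slope in Example \ref{sharp} is $161/8$, while (\ref{CH}) would require $264/13$. Thus these smooth canonical fivefolds, with $p_g=13$ and $K_F^5=44$, are all Hilbert unstable.

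When (\ref{range}) fails, or $F$ is not transversal, we prove only the bound of Theorem \ref{scroll} i), and we do not claim that it is sharp.
\end{remark}

\end{document}
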